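\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\E}{\mathbb E}

\title{\bf Sparsity in Place of Invertibility: Identification and Estimation of Large-Scale Gaussian VARMA Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
The distribution of a Gaussian Vector AutoRegressive Moving Average (VARMA) process does not reveal on which side of the unit circle its moving average roots lie. Estimation theory therefore assumes invertibility, and delivers the wrong shocks and impulse responses when this assumption fails. We show that sparsity can replace invertibility. If each of the $d$ equations has fewer than $d$ nonzero coefficients then, for almost all parameter values, the sparsest VARMA with the observed autocovariances has the true shocks and impulse responses. Neither the positions of the zeros nor the lag orders need be known, and the threshold $d$ is sharp. We then give a polynomial-time convex estimator of the impulse responses at all horizons, for models with $\ell_1$-bounded equations and arbitrarily located moving average roots. It requires a relevance condition, which we verify for randomly perturbed shock covariances. With $\sqrt d\le T\le d$ observations, its squared error per series is $\sqrt d/T$ up to logarithms, and we prove that this is the minimax rate.

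\section{Introduction}

Two aims of multivariate time series analysis are to forecast a system and to learn how shocks travel through it. A standard model for both is the $\text{VARMA}_d(p,q)$,
\begin{equation}\label{model}
y_t=\sum_{\ell=1}^p\Phi_\ell y_{t-\ell}+\sum_{m=1}^q\Theta_m a_{t-m}+a_t,
\end{equation}
where $y_t\in\mathbb R^d$ and the shocks $a_t$ are independent $N(0,\Sigma)$. Its \emph{impulse responses} are the matrices $\Psi_k$ in the expansion $y_t=\sum_{k\ge0}\Psi_ka_{t-k}$.

The model has two identification problems. The first is that many sets of coefficients give the same impulse responses. It is classically resolved by canonical forms or zero restrictions \cite{hannan,tiao}; see \cite{review} for a survey. Wilms, Basu, Bien and Matteson \cite{wilms} proposed to resolve it by parsimony, selecting the coefficients with the smallest convex penalty, and they proved consistency as $d$ and the sample size $T$ grow together.

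The second problem is that \emph{different} impulse responses give the same Gaussian process, because any moving average root can be reflected in the unit circle \cite{lippi,scherrer}. The usual response, in \cite{wilms} and in later large-scale work \cite{zheng,paulin}, is to assume \emph{invertibility}, meaning that all roots lie outside the circle. For forecasting this is only a normalization. For impulse responses it is a substantive assumption, and it fails in economic models whose agents know more than the econometrician \cite{hansen,abcd}. Known remedies use non-Gaussian shocks \cite{gmr,velasco,funovits}, restrictions supplied by an economic model \cite{komunjer}, or more series than shocks \cite{anderson}. Sparsity with unknown support has been used to remove the static rotation ambiguity of Gaussian independent component analysis \cite{abrahamsen,ng}. To our knowledge it has not been shown to locate moving average roots.

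We show that parsimony also resolves the second problem, from autocovariances alone.

\textbf{I. Identification without invertibility.} For every zero pattern with fewer than $d$ coefficients per equation, and almost all parameter values, each sparsest representation of the process has the true impulse responses (Theorem \ref{thm:id}). When the moving average graph is strongly connected, one such equation is enough. For first-order moving averages our graphical condition is necessary and sufficient.

\textbf{II. A convex estimator.} A non-invertible model has no VAR($\infty$) representation in terms of its own shocks, so the long autoregression used in \cite{wilms} does not recover them. We replace it by a min--max semidefinite program (Section \ref{sec:est}). No search over root configurations is needed, and the AR and MA matrices need not be identified individually.

\textbf{III. Minimax theory.} Under a relevance condition, the minimax squared error per series for $T\le d$ is $\min\{1,\sqrt d/T\}$ up to logarithms, and our estimator attains it (Theorems \ref{thm:upper} and \ref{thm:lower}). Non-invertible dynamics can thus be learned from far fewer observations than there are series. If the autocovariances are also weakly sparse, a number of observations polylogarithmic in $d$ can suffice.

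\section{Identification of the Non-Invertible VARMA}

\subsection{Identification Problem}

Put $\Phi(z)=I-\sum_\ell\Phi_\ell z^\ell$, $\Theta(z)=I+\sum_m\Theta_mz^m$ and $\Psi=\Phi^{-1}\Theta$. For a rational matrix $F$ write $F^*(z)=F(1/z)^\top$. The law of $\{y_t\}$ is equivalent to the autocovariance generating function
\[
f=\Psi\Sigma\Psi^* .
\]
A \emph{representation} of $f$ is a real triple $(\Phi,\Theta,\Sigma)$, of any finite orders, that satisfies this equation with $\Sigma$ positive definite and $\Phi$ stable, i.e.\ $\det\Phi(z)\ne0$ for $|z|\le1$. Nothing is assumed about the roots of $\det\Theta$. A representation is \emph{sparsest} if it minimizes the total number of nonzero entries in the matrices $\Phi_\ell$ and $\Theta_m$. The matrix $\Sigma$ is unrestricted and is not counted.

Suppose that $\Theta(\lambda)u=0$ for a real $\lambda$ and $u\neq0$. Replacing $\Theta(z)$ by
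\begin{equation}\label{flip}
\Theta(z)+(1-\lambda^2)\,\frac{z\,\Theta(z)u}{\lambda-z}\;\frac{u^\top\Sigma^{-1}}{u^\top\Sigma^{-1}u}
\end{equation}
moves this root to $1/\lambda$, and leaves $f$ unchanged after an adjustment of $\Sigma$. The vector $u^\top\Sigma^{-1}$ is typically dense, which suggests that reflection destroys sparsity. A proof has to do more than inspect \eqref{flip}. A competing model may reflect any of exponentially many sets of roots, introduce new roots, and trade MA terms for AR terms.

\subsection{Sparse Identification}

A \emph{pattern} $S$ is a finite set of positions in the matrices $\Phi_\ell,\Theta_m$ that are allowed to be nonzero. Let $s_i$ be the number of these positions, AR and MA together, in equation $i$. The \emph{MA graph} has vertices $1,\dots,d$, with an edge $j\to i$ whenever $S$ contains the $(i,j)$ entry of some $\Theta_m$. Loops count as cycles, and every vertex is reachable from itself.

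\begin{assumption}[Sparse equations]\label{as:graph}
From every vertex on a directed cycle of the MA graph, one can reach a vertex $i$ with $s_i<d$.
\end{assumption}

This holds if $s_i<d$ for all $i$. It also holds if the graph is strongly connected and $s_i<d$ for a single $i$.

A representation with pattern $S$ is \emph{generic} if its coefficients on $S$ and the entries $\Sigma_{ij}$, $i\le j$, are algebraically independent over $\mathbb Q$. The non-generic ones form a Lebesgue null set.

\begin{theorem}[Sparse identification]\label{thm:id}
Let $(\Phi,\Theta,\Sigma)$ be a generic representation of $f$ with pattern $S$.
\begin{itemize}
\item[(a)] Under Assumption \ref{as:graph}, every sparsest representation $(\Phi',\Theta',\Sigma')$ of $f$ satisfies
\[
\Phi'^{-1}\Theta'=\Phi^{-1}\Theta\qquad\text{and}\qquad\Sigma'=\Sigma .
\]
\item[(b)] If $p=0$, $q=1$ and Assumption \ref{as:graph} fails, then some sparsest representation has different impulse responses.
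\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:id}. Part (b) applies when one row of $\Theta_1$ is full and the others vanish, so ``$s_i<d$'' cannot be relaxed to ``$s_i\le d$''.

\begin{remark}[What is identified]
A generic $\det\Theta$ has no root on the unit circle, so $a_t=\Psi(L)^{-1}y_t$ is a two-sided filter of the data, where $L$ is the lag operator. Part (a) therefore identifies the shocks themselves, and it determines whether the model is invertible. Orthogonal structural shocks can then be obtained from $(\Psi,\Sigma)$ by any scheme used for structural VARs. Gaussianity plays no role in the theorem, which concerns second moments only.
\end{remark}

\section{Convex Estimation of the Impulse Responses}\label{sec:est}

Let $p$ and $q\ge1$ be known upper bounds on the orders, and put $r=p+2q$. We stack lags as
\[
Y_t=(y_t^\top,\dots,y_{t-r}^\top)^\top=\sum_{k\ge0}C_ka_{t-k},\qquad C_k=(\Psi_k^\top,\dots,\Psi_{k-r}^\top)^\top,
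\]
with $\Psi_k=0$ for $k<0$. Let $G_h=\cov(Y_{t-h},Y_t)$ and
\begin{equation}\label{L}
\cL_h(A,B)=\tr(AG_h^\top BG_h).
\end{equation}
If $A=P^\top P$ and $B=P'^\top P'$, then $\cL_h(A,B)=\|\cov(P'Y_{t-h},PY_t)\|_F^2$. We thus represent a filter by its Gram matrix, as in the semidefinite relaxation of sparse principal components \cite{aspremont}.

Two filters are of special interest. The first is $\Phi^\circ=[I,-\Phi_1,\dots,-\Phi_p,0,\dots,0]$. It produces
\[
w_t=\Phi^\circ Y_t=\Theta(L)a_t,
\]
which is uncorrelated with $Y_{t-h}$ for $h>q$. The second is $\Pi^\circ=[\Pi_0,\dots,\Pi_r]$, where $\sum_k\Pi_kz^k$ is the Taylor series of $\Psi(z)^{-1}$ at the origin. Without invertibility the $\Pi_k$ may grow exponentially, and $\Pi^\circ Y_t$ need not be close to $a_t$. Nevertheless, $\Pi^\circ Y_t-a_t$ involves only shocks dated before $t-r$. Hence $\Pi^\circ Y_t$ is \emph{exactly} uncorrelated with $w_{t-1},\dots,w_{t-q}$, wherever the roots lie. Our estimator looks for a sparse filter with this property.

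Let $J=\lfloor\sqrt T\rfloor$. For $1\le h\le J$, let $\widehat G_h^{(1)}$ and $\widehat G_h^{(2)}$ be the averages of $Y_{t-h}Y_t^\top$ over $T/6<t\le T/3$ and $5T/6<t\le T$, respectively. We estimate \eqref{L} by
\begin{equation}\label{Lhat}
\hL_h(A,B)=\tr\big(A\,\widehat G_h^{(1)\top}B\,\widehat G_h^{(2)}\big).
\end{equation}
Multiplying estimates from separate samples removes the bias of a squared norm, as in \cite{chen,kong}. Filters are drawn from
\[
\mathcal K=\{A:\ 0\preceq A\preceq RI,\ \ \|A\|_1\le Rd\},
\]
where $\|\cdot\|_1$ is the entrywise $\ell_1$-norm. The tuning parameters are $R$ and a tolerance $\gamma>0$.

\subsection{Phase-I: Collecting the instruments}

The filter $\Phi^\circ$ is not identified in general, and an arbitrary equivalent filter may be a useless instrument. We therefore keep all filters that appear uncorrelated with the remote past:
\[
\hB=\{B\in\mathcal K:\ \hL_h(B,I)\le\gamma d\ \text{ for all }q<h\le J\}.
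\]
This is a convex, high-dimensional analogue of the scalar components of \cite{tiao}.

\subsection{Phase-II: Estimating the inverse filter}

We choose a filter that is as uncorrelated as possible with all of these instruments:
\begin{equation}\label{game}
\widehat A\in\argmin_{A\in\mathcal K,\ A_{00}=I}\ \max_{B\in\hB}\ \sum_{h=1}^q\hL_h(A,B),
\end{equation}
where $A_{00}$ is the leading $d\times d$ block. Let $\widehat\Pi=[I,\widehat\Pi_1,\dots,\widehat\Pi_r]$ be the first block row of $\widehat A$.

\subsection{Phase-III: Recovering the impulse responses}

For a candidate sequence $\widetilde\Psi_1,\dots,\widetilde\Psi_J$ of matrices with operator norms at most $R$, form $\widetilde C_k$ as above, with $\widetilde\Psi_0=I$. Let $\widehat\Psi_1,\dots,\widehat\Psi_J$ minimize
\begin{equation}\label{phase3}
\max\Big\{\max_{1\le k\le q}\|\widehat\Pi\widetilde C_k\|_F^2,\ \ \max_{q<k\le J}\ \max_{B\in\hB}\ \tr(\widetilde C_k^\top B\widetilde C_k)\Big\},
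\end{equation}
and put $\widehat\Psi_k=0$ for $k>J$.

Both \eqref{game} and \eqref{phase3} minimize a convex function over an explicit compact convex set, and values and subgradients are given by semidefinite programs. They can be solved to additive accuracy $\gamma d$ in polynomial time by the ellipsoid method \cite{gls}. This accuracy is all that the proofs use.

\section{Theoretical Properties}

We first introduce a quantitative identification condition and verify it for a broad family of models. We then give upper and lower bounds on the estimation error.

\textit{Notation.} We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_{\max}$ for the largest absolute entry, and $\Gamma_h=\cov(y_t,y_{t-h})$. The symbol $\lesssim$ and the positive constants $c,c_0,c_1$ depend only on $p,q,R$ and the parameters $K,\rho,\nu$ below. They do not depend on $d$ or $T$.

\subsection{Instrument Relevance}

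\begin{assumption}[Weak sparsity and stability]\label{as:size}
For some $K\ge1$ and $\rho\in(0,1)$, each row of $[\Phi_1,\dots,\Phi_p,\Theta_1,\dots,\Theta_q]$ has $\ell_1$-norm at most $K$. The operator norms of $\Phi_\ell$, $\Theta_m$ and $\Sigma$ are at most $K$, and the $k$th Taylor coefficient of $\Phi(z)^{-1}$ has operator norm at most $K\rho^k$.
\end{assumption}

This implies $\|\Psi_k\|\lesssim\rho^k$. It allows moving average roots inside or on the unit circle. Sparsity alone cannot give a uniform guarantee: if $\Phi$, $\Theta$ and $\Sigma$ are diagonal, each series can be reflected separately. The next condition says that a sparse filter which loads on a shock must be correlated with $w_t$ at the date of that shock.

\begin{assumption}[Relevance]\label{as:rel}
There are $\nu>0$ and $\tau\ge0$ with the following property. Let $Y$ stack the $y_t$ over any finite set of dates, let $P$ be any conformable matrix, and let $M$ be the coefficient of $a_0$ in the moving average expansion of $PY$. Then
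\[
\|\cov(PY,w_0)\|_F^2\ \ge\ \nu\|M\|_F^2-\tau\|P^\top P\|_1 .
\]
\end{assumption}

Let $\mathcal M$ be the class of models satisfying both assumptions with given $p,q,K,\rho,\nu,\tau$.

Relevance is produced by small unstructured correlations between the shocks. Fix a $D$-regular simple graph on $\{1,\dots,d\}$, with adjacency written $i\sim j$ and $D\ge\log d$. Let $W$ be symmetric, with independent $N(0,1/D)$ entries on the edges and zeros elsewhere. Define
\[
\kappa=\min_j\ \min_{t\in\mathbb R^q}\ \frac1D\sum_{i\sim j}\Big\|\Big(I+\sum_{m=1}^qt_m\Theta_m\Big)e_i\Big\|^2 .
\]

\begin{proposition}\label{prop:rel}
Let $(\Phi,\Theta,\Sigma_0)$ satisfy Assumption \ref{as:size}, and let $\Sigma=\Sigma_0+\sigma W$ with $0<\sigma\le1$. With probability at least $1-1/d$, the inequality in Assumption \ref{as:rel} holds with $\nu=\sigma^2\kappa$ and $\tau=c\sqrt{\log d/D}$.
\end{proposition}

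The proof is in Appendix \ref{app:rel}. Since $\|W\|\lesssim1$ with high probability \cite{bvh}, a small constant $\sigma$ keeps a well-conditioned $\Sigma_0$ well-conditioned. The complete graph gives $\tau\asymp\sqrt{\log d/d}$.

\begin{remark}[Heterogeneity]
The number $\kappa$ measures how far the series are from sharing a scalar moving average factor. It vanishes if $\Theta(z)=(1+\vartheta z)\widetilde\Theta(z)$ with $\vartheta\ne0$, and such a factor can be reflected whatever $\Sigma$ is. On the other hand, $\kappa\ge\alpha$ whenever a fraction $\alpha$ of each neighborhood consists of series with no MA term in their own shock. In particular, $\kappa\ge1$ if the $\Theta_m$ have zero diagonals.
\end{remark}

\subsection{Estimation Error}

We measure the error per series, uniformly over horizons:
\[
\mathrm{err}(\widehat\Psi)=\sup_{k\ge1}\frac1d\|\widehat\Psi_k-\Psi_k\|_F^2 .
\]

\begin{theorem}[Upper bound]\label{thm:upper}
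Let the model belong to $\mathcal M$, and let $R$ and $T$ exceed sufficiently large constants. Consider either of the following settings.
\begin{itemize}
\item[(a)] \underline{Dense covariances}: $T\ge\sqrt d$ and
\[
\delta=\log^2(dT)\Big(\frac1{\sqrt T}+\frac{\sqrt d}T\Big).
\]
\item[(b)] \underline{Weakly sparse covariances}: $T\ge\log d$, $\sup_h\|\Gamma_h\|_1\le K_1d$ with $K_1\ge1$, and $\delta=K_1\sqrt{\log(dT)/T}$. In this setting both factors $\widehat G_h^{(1)},\widehat G_h^{(2)}$ in \eqref{Lhat} are replaced by the entrywise soft-thresholding of $\widehat G_h^{(1)}$ at level $c_1\sqrt{\log(dT)/T}$.
\end{itemize}
If $\gamma\ge c_0\delta$, then with probability at least $1-1/(dT)$,
\[
\mathrm{err}(\widehat\Psi)\lesssim\gamma+\tau .
\]
\end{theorem}

The proof is in Appendix \ref{app:upper}. Together with Proposition \ref{prop:rel} for the complete graph, part (a) gives consistency for all AR and MA polynomials with $\kappa$ bounded below, as soon as $d\to\infty$ and $T\gg\sqrt d\log^2d$.

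Part (b) reaches larger dimensions. Take $\Sigma_0=I$ and $D\asymp\sqrt T$, and suppose that the maximal absolute column sums of the $\Psi_k$ have a bounded sum over $k$. Then $\|\Gamma_h\|_1\lesssim\|\Sigma\|_1\lesssim d\sqrt D$, so the error is of order $(\log^2(dT)/T)^{1/4}$.

\subsection{Minimax Optimality}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $p,q\ge1$, $K\ge4$, $\rho\ge5/8$, $\nu\le1/16$ and $\tau\ge c\sqrt{\log d/d}$. For all sufficiently large $d$ and all $T\le d$,
\[
\inf_{\widehat\Psi}\ \sup_{\mathcal M}\ \frac1d\,\E\|\widehat\Psi_1-\Psi_1\|_F^2\ \gtrsim\ \min\Big\{1,\frac{\sqrt d}T\Big\},
\]
where the infimum is over all estimators based on $y_1,\dots,y_T$. If $T\le\sqrt d/c_1$, the bound already holds for models with at most four nonzero coefficients per equation.
\end{theorem}

The proof is in Appendix \ref{app:lower}. The error of our estimator is always at most $4R^2$, so Theorem \ref{thm:upper} also bounds its expectation. For $\tau\asymp\sqrt{\log d/d}$ and $T\le d$, the two theorems therefore give
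\[
\min\Big\{1,\frac{\sqrt d}T\Big\}\ \lesssim\ \inf_{\widehat\Psi}\sup_{\mathcal M}\E\,\mathrm{err}(\widehat\Psi)\ \lesssim\ \min\Big\{1,\frac{\sqrt d\,\log^2d}T\Big\}.
\]
For comparison, the $\ell_1$ bounds of \cite{wilms} for invertible models depend on the dimension through $\sqrt{\log d/T}$. Without invertibility, and with unrestricted $\Sigma$, a polynomial dependence on $d$ is unavoidable.

\section{Conclusion}

Sparsity generically identifies the shocks of a Gaussian VARMA without invertibility, and under a relevance condition the impulse responses can be estimated in polynomial time at the minimax rate, up to logarithms.

Some questions remain. The normalization $\Theta(0)=I$ excludes shocks with no impact effect, which correspond to roots at the origin. Our constants can grow exponentially with the lag orders. Finally, our rate is minimax over $\ell_1$-balls, and faster rates may be possible under exact sparsity.

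\appendix

\section{Proofs for Sparse Identification}\label{app:id}

Comparing transcendence degrees is a familiar way to handle an unknown combinatorial structure; see, e.g., \cite{gtt}. We use the following facts about derivations in characteristic zero \cite[Ch.~VIII]{lang}. A derivation $\partial$ of $\mathbb C$ can be given arbitrary values on finitely many algebraically independent numbers. A number is algebraic over a subfield if and only if it is annihilated by every derivation that annihilates the subfield. The derivations of a finitely generated extension that annihilate the base field form a space whose dimension is the transcendence degree. We apply $\partial$ to rational functions coefficientwise.

\subsection{Sparsest Representations Are Generic}

Write $\phi=\det\Phi$ and $\theta=\det\Theta$, and let $\mathcal R$ be the set of roots of $\phi\theta$.

\begin{lemma}\label{lem:roots}
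If the nonzero coefficients of $(\Phi,\Theta)$ are algebraically independent, then the roots of $\phi\theta$ are simple, and $\lambda\mu\ne1$ for all $\lambda,\mu\in\mathcal R$.
\end{lemma}

\begin{proof}
View $\phi\theta$ as a polynomial in $z$ and the coefficients. It has degree at most one in each coefficient, and equals $1$ when all coefficients vanish. A repeated factor can therefore involve no coefficient, and must divide $1$. By Gauss's lemma the roots are simple.

Let $n$ be the degree of $\phi\theta$ in $z$. The resultant of $(\phi\theta)(z)$ and $z^n(\phi\theta)(1/z)$ is an integer polynomial in the coefficients. It is nonzero at small coefficient values for which the degree is $n$, since all roots then lie outside the unit disk. Hence it is nonzero at algebraically independent values.
\end{proof}

For a derivation $\partial$, put $X=\Psi^{-1}\partial\Psi$. Differentiating $\Phi\Psi=\Theta$ and $f=\Psi\Sigma\Psi^*$ gives
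\begin{align}
\Theta X&=\partial\Theta-(\partial\Phi)\Psi,\label{d1}\\
\Psi^{-1}(\partial f)(\Psi^*)^{-1}&=X\Sigma+\partial\Sigma+\Sigma X^*.\label{d2}
\end{align}
By \eqref{d1}, $X(0)=0$ and the poles of $X$ lie in $\mathcal R\cup\{\infty\}$. By Lemma \ref{lem:roots}, $X^*$ has no pole in this set. So $X\Sigma$ is determined by the principal parts of the left side of \eqref{d2} on $\mathcal R\cup\{\infty\}$. In particular, $\partial f=0$ implies $X=0$ and $\partial\Sigma=0$.

\begin{lemma}\label{lem:gen}
Let $N$ be the transcendence degree of the field generated by the entries of all $\Psi_k$. Every sparsest representation of $f$ has exactly $N$ nonzero coefficients and is generic for its own pattern.
\end{lemma}

\begin{proof}
The entries of $\Psi$ and $\Sigma$ together have transcendence degree $N+d(d+1)/2$. A derivation that annihilates the entries of some representation annihilates $f$, hence $\Psi$ and $\Sigma$. Thus $\Psi$ and $\Sigma$ are algebraic over the entries of every representation. It follows that every representation has at least $N$ nonzero coefficients, and that one with exactly $N$ is generic.

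It remains to find one with at most $N$. By \eqref{d1}, the derivations of the field generated by $(\Phi,\Theta)$ that annihilate $\Psi$ correspond to the solutions of $\dot\Theta=\dot\Phi\Psi$ supported on $S$. These real linear equations therefore have a solution space of dimension $|S|-N$. So the real pairs with support in $S$ and transfer function $\Psi$ form an affine space of that dimension. It contains a pair $(\Phi'',\Theta'')$ with at most $N$ nonzero coefficients. These coefficients generate a field containing the entries of all $\Psi_k$, so they are algebraically independent. By Lemma \ref{lem:roots}, both $\det\Theta''/\det\Phi''$ and $\theta/\phi$ express $\det\Psi$ in lowest terms. Hence $\det\Phi''=\phi$, and $\Phi''$ is stable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:id}(a)}

Let $(\Phi',\Theta',\Sigma')$ be sparsest, and put $\Psi'=\Phi'^{-1}\Theta'$, $Q=\Psi^{-1}\Psi'$ and $\Omega=\Sigma^{-1}$.

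\medskip\noindent\textit{Step 1: The form of $Q$.}
Lemma \ref{lem:roots} applies to both representations, so there is no cancellation in $\det f=\det\Sigma\cdot\theta\theta^*/(\phi\phi^*)$ or in its primed version. Stability gives $\det\Phi'=\phi$. Moreover, the roots of $\det\Theta'$ are obtained from those of $\theta$ by replacing a subset $\Lambda$ with its reciprocals. Thus
\begin{equation}\label{det}
\det Q(z)=\prod_{\lambda\in\Lambda}\frac{1-\lambda z}{1-z/\lambda}.
\end{equation}

The formula $Q=\Theta^{-1}\Phi\Psi'$ shows that $Q(0)=I$ and that the finite poles of $Q$ lie in $\mathcal R$. The formula $Q=\Sigma\Psi^*(\Psi'^*)^{-1}\Sigma'^{-1}$ shows that $Q$ is regular at $\infty$ and on $\mathcal R\setminus\Lambda$. At $\lambda\in\Lambda$, the matrix $\Theta^{-1}$ has a simple pole whose residue has column space $\ker\Theta(\lambda)=\mathbb Cu_\lambda$. Therefore
\begin{equation}\label{Q}
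Q(z)=I+\sum_{\lambda\in\Lambda}\frac z{\lambda-z}\,u_\lambda b_\lambda^\top,
\end{equation}
where $b_\lambda\ne0$ by \eqref{det}. If $\Lambda$ is empty, then $Q=I$ and we are done. Suppose from now on that it is not.

Since $Q^*\Omega Q=\Sigma'^{-1}$ has no residue at $\lambda$, we have $Q(1/\lambda)^\top\Omega u_\lambda=0$. That is,
\begin{equation}\label{sys}
\Omega u_\lambda=\sum_{\mu\in\Lambda}\frac{u_\lambda^\top\Omega u_\mu}{1-\lambda\mu}\,b_\mu,\qquad\lambda\in\Lambda .
\end{equation}
Let $U(\Omega)$ be the $\Lambda\times\Lambda$ coefficient matrix of this system. Let $\mathbb F$ be the algebraic closure in $\mathbb C$ of the field generated by $(\Phi,\Theta)$, and choose $u_\lambda\in\mathbb F^d$. If $\Omega=\omega\omega^\top$ with all $\omega^\top u_\lambda\ne0$, then $U(\Omega)$ is a rescaled Cauchy matrix, hence invertible. The true $\Omega$ has algebraically independent entries over $\mathbb F$, so $U(\Omega)$ is invertible there too. Thus the $b_\lambda$ and $Q$ are rational functions of $\Omega$ over $\mathbb F$.

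\medskip\noindent\textit{Step 2: Varying the competitor's covariance.}
Let $\mathcal V_i$ be the complex span of the following row vectors: $z^me_j^\top$ for each position $(\Theta_m)_{ij}$ in $S$, and $z^\ell e_j^\top\Psi(z)$ for each position $(\Phi_\ell)_{ij}$ in $S$. This space is defined over $\mathbb F$, and $\dim\mathcal V_i\le s_i$.

Let $H$ be a symmetric integer matrix. By Lemma \ref{lem:gen} there is a derivation with $\partial\Phi'=\partial\Theta'=0$ and $\partial\Sigma'=H$. The left side of \eqref{d2} is then $QHQ^*$. Its only poles on $\mathcal R\cup\{\infty\}$ are simple poles on $\Lambda$, so $X$ equals
\begin{equation}\label{XH}
X_H(z)=\sum_{\lambda\in\Lambda}\frac z{\lambda-z}\,u_\lambda b_\lambda^\top H\,Q(1/\lambda)^\top\Omega .
\end{equation}
Since $\partial\Phi$ and $\partial\Theta$ are supported on $S$, equation \eqref{d1} gives
\begin{equation}\label{member}
e_i^\top\Theta X_H\in\mathcal V_i\qquad\text{for every }i.
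\end{equation}

Statements \eqref{det} and \eqref{member} amount to finitely many rational identities in $\Omega$ with coefficients in $\mathbb F$. They hold at a point that is algebraically independent over $\mathbb F$. Hence they hold for \emph{every} complex symmetric $\Omega$ with $U(\Omega)$ invertible, when $Q$ is defined by \eqref{Q} and \eqref{sys}. By linearity, $H$ may be any complex symmetric matrix.

\medskip\noindent\textit{Step 3: Isolating one root.}
Fix $\lambda_0\in\Lambda$ and put $u=u_{\lambda_0}$. Let $\Lambda_0$ consist of the $\lambda\in\Lambda$ for which $u_\lambda$ is parallel to $u$, and rescale so that $u_\lambda=u$ on $\Lambda_0$. Let $\Lambda_1=\Lambda\setminus\Lambda_0$.

Choose a symmetric $\Omega_0$ with kernel $\mathbb Cu$ such that the $\Lambda_1\times\Lambda_1$ block of $U(\Omega_0)$ is invertible. This is possible because both requirements are nonempty Zariski-open conditions on the linear space $\{\Omega_0:\Omega_0u=0\}$. For the second, take $\omega\omega^\top$ with $\omega^\top u=0$ and $\omega^\top u_\mu\ne0$ on $\Lambda_1$.

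Choose $v$ with $v^\top u=1$ and set $\Omega=\Omega_0+\epsilon vv^\top$. Divide the equations in \eqref{sys} indexed by $\Lambda_0$ by $\epsilon$. As $\epsilon\to0$ the system tends to
\[
v=\sum_{\mu\in\Lambda}\frac{v^\top u_\mu}{1-\lambda\mu}\,b_\mu\quad(\lambda\in\Lambda_0),\qquad
\Omega_0u_\lambda=\sum_{\mu\in\Lambda_1}\frac{u_\lambda^\top\Omega_0u_\mu}{1-\lambda\mu}\,b_\mu\quad(\lambda\in\Lambda_1).
\]
This system is block triangular with invertible diagonal blocks, the first being a Cauchy matrix. So the $b_\mu$ converge, and \eqref{det} and \eqref{member} persist in the limit. From now on $b_\mu$, $Q$ and $X_H$ denote the limits.

The second group of equations gives $b_\mu^\top u=0$ for $\mu\in\Lambda_1$. Put $\beta_\mu=b_\mu^\top u$ for $\mu\in\Lambda_0$. Then
\[
Q(z)u=\beta(z)u,\qquad\beta(z)=1+\sum_{\mu\in\Lambda_0}\frac{\beta_\mu z}{\mu-z}.
\]
Multiplying the first group of equations by $u^\top$ gives $\beta(1/\lambda)=0$ for $\lambda\in\Lambda_0$. Hence $\beta$ is the part of the product \eqref{det} indexed by $\Lambda_0$, and $\beta_{\lambda_0}\ne0$. The map induced by $Q(z)$ on $\mathbb C^d/\mathbb Cu$ has the remaining part of that product as its determinant. This is nonzero at $z=1/\lambda_0$, so
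\begin{equation}\label{rank}
\operatorname{rank}\ \Omega_0Q(1/\lambda_0)=d-1 .
\end{equation}

Take $H=ux^\top+xu^\top$ with $x\in\mathbb C^d$. Since $\Omega_0Q(1/\lambda)u=0$, formula \eqref{XH} reduces to
\[
X_H(z)=u\sum_{\lambda\in\Lambda_0}\frac{\beta_\lambda z}{\lambda-z}\,x^\top Q(1/\lambda)^\top\Omega_0 .
\]
Let $i$ be any index with $u_i\ne0$, and put $g(z)=e_i^\top\Theta(z)u$. Then $g(0)=u_i\ne0$ and $g(\lambda_0)=0$. As $x$ varies, the rows $e_i^\top\Theta X_H\in\mathcal V_i$ span a space of dimension at least $d-1$. To see this, divide by $g$, take the residue at $\lambda_0$, and use \eqref{rank}. All these rows annihilate $u$. The row $e_i^\top(\Theta(z)-I)$ also lies in $\mathcal V_i$, and its product with $u$ is $g(z)-u_i\not\equiv0$. Consequently
\begin{equation}\label{dense}
s_i\ge\dim\mathcal V_i\ge d\qquad\text{whenever }u_i\ne0 .
\end{equation}

\medskip\noindent\textit{Step 4: The support of $u$.}
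Let $Z$ be the support of $u$. Then $\Theta_{ZZ}(\lambda_0)u_Z=0$, so $\det\Theta_{ZZ}\not\equiv1$, and $Z$ contains a directed cycle. By Lemma \ref{lem:roots}, $\lambda_0$ is a simple root of $\det\Theta_{ZZ}$. Hence $\lambda_0$ and a suitable multiple of $u_Z$ are algebraic over the coefficients of $\Theta_{ZZ}$. If an edge led from $Z$ to some $i\notin Z$, then $\sum_{j\in Z}\Theta_{ij}(\lambda_0)u_j=0$ would be a nontrivial linear relation among the coefficients of equation $i$, contradicting genericity. So $Z$ contains every vertex reachable from it. Now \eqref{dense} contradicts Assumption \ref{as:graph}. Therefore $\Lambda$ is empty. \qed

\subsection{Proof of Theorem \ref{thm:id}(b)}

Take a vertex on a cycle that violates Assumption \ref{as:graph}, and let $Z$ be the set of vertices reachable from it. The rows of $\Theta_1$ indexed by $Z$ are full, and $\Theta_1$ maps $\mathbb C^Z$ into itself. So $\theta$ has a root $\lambda$ with $u_\lambda\in\mathbb C^Z$.

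Put $\Lambda=\{\lambda,\bar\lambda\}$ with conjugate null vectors, and define $Q$ by \eqref{Q} and \eqref{sys}. This $Q$ is real and nonconstant. By \eqref{sys} and symmetry, $Q^*\Omega Q$ has no poles and is therefore constant. Its values on the unit circle show that it is positive definite. Call its inverse $\Sigma'$. Then $(I,\Theta Q,\Sigma')$ represents $f$. Since $\Theta(z)u_\lambda=(1-z/\lambda)u_\lambda$,
\[
\Theta(z)Q(z)=\Theta(z)+z\sum_{\mu\in\Lambda}\mu^{-1}u_\mu b_\mu^\top ,
\]
which has support in $S$. Here $\Psi=\Theta$, so $N=|S|$, and this representation is sparsest by Lemma \ref{lem:gen}. \qed

\section{Proof of Proposition \ref{prop:rel} (Relevance)}\label{app:rel}

We use the Hanson--Wright inequality \cite{rv}: for a standard Gaussian vector $g$ and $x>0$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{hw}
|g^\top Mg-\tr M|\lesssim\|M\|_F\sqrt x+\|M\|x .
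\end{equation}

Index the scalar observations by $\alpha=(t,j)$. Put $\psi_m^\alpha=\Psi_{t+m}^\top e_j$ for $0\le m\le q$, so that $\|\psi_m^\alpha\|\lesssim\rho_\alpha:=\rho^{|t|}$. With $\Theta_0=I$,
\[
v_\alpha:=\cov(w_0,y_{t,j})=\sum_{m=0}^q\Theta_m\Sigma\psi_m^\alpha=\bar v_\alpha+\sigma N_\alpha g .
\]
Here $\bar v_\alpha$ is the contribution of $\Sigma_0$, $g$ collects the standardized entries of $W$, and $N_\alpha$ is a deterministic matrix. For any vector $\psi$ we have $\|W\psi\|\le\sqrt{2/D}\,\|g\|\|\psi\|$ and $\E\|W\psi\|^2=\|\psi\|^2$. Hence
\[
\|\bar v_\alpha\|\lesssim\rho_\alpha,\qquad\|N_\alpha\|\lesssim\rho_\alpha/\sqrt D,\qquad\|N_\alpha\|_F\lesssim\rho_\alpha .
\]

Let $V$ be the Gram matrix of the $v_\alpha$, and $V_0$ that of the $\psi_0^\alpha$. In Assumption \ref{as:rel},
\[
\|\cov(PY,w_0)\|_F^2=\langle P^\top P,V\rangle,\qquad\|M\|_F^2=\langle P^\top P,V_0\rangle .
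\]
It thus suffices to show that $V-\sigma^2\kappa V_0$ is a positive semidefinite matrix plus a matrix with entries $O(\sqrt{\log d/D})$.

Put $x_{ij}^\alpha=\sum_m(\psi_m^\alpha)_j\,\Theta_me_i$. With sums over ordered adjacent pairs,
\[
\E V_{\alpha\beta}=\bar v_\alpha^\top\bar v_\beta+\frac{\sigma^2}D\sum_{i\sim j}\langle x_{ij}^\alpha,x_{ij}^\beta\rangle+\frac{\sigma^2}D\sum_{i\sim j}\langle x_{ij}^\alpha,x_{ji}^\beta\rangle .
\]
The first term defines a positive semidefinite matrix. The second defines a matrix that dominates $\sigma^2\kappa V_0$, by the definition of $\kappa$. The third is $\sigma^2/D$ times a sum of bilinear forms in $\psi_m^\alpha$ and $\psi_n^\beta$. Their matrices are the $\Theta_m^\top\Theta_n$ with non-adjacent entries set to zero. Every row and column of such a matrix has $\ell_1$-norm at most $K^2\sqrt D$, which also bounds its operator norm. So the third term is $O(D^{-1/2})$.

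Finally, \eqref{hw} and the Gaussian tail bound give
\[
|V_{\alpha\beta}-\E V_{\alpha\beta}|\lesssim\rho_\alpha\rho_\beta\big(\sqrt{x/D}+x/D\big)
\]
with probability at least $1-6e^{-x}$. Take $x=c\log d+|t|+|t'|$, where $t,t'$ are the dates of $\alpha,\beta$. The failure probabilities sum to at most $1/d$. Since $\rho_\alpha\rho_\beta(|t|+|t'|)\lesssim1$ and $D\ge\log d$, all deviations are $O(\sqrt{\log d/D})$. \qed

\section{Proof of Theorem \ref{thm:upper} (Upper Bound)}\label{app:upper}

Put $A^\circ=\Pi^{\circ\top}\Pi^\circ$ and $B^\circ=\Phi^{\circ\top}\Phi^\circ$. The matrices $\Pi_0,\dots,\Pi_r$ are fixed polynomials in the $\Phi_\ell$ and $\Theta_m$. Their operator norms and row $\ell_1$-norms are therefore bounded by constants. For $R$ large enough, $A^\circ,B^\circ,I\in\mathcal K$ and $\|\Psi_k\|\le R$ for all $k$. Also $A^\circ_{00}=I$.

\subsection{Deviation Bound}

The analysis of \eqref{game} needs uniform control in only one argument at a time.

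\begin{lemma}\label{lem:dev}
In either setting of Theorem \ref{thm:upper}, with probability at least $1-1/(dT)$,
\begin{equation}\label{dev}
\tfrac12\cL_h(A,B)-c\delta d\ \le\ \hL_h(A,B)\ \le\ 2\cL_h(A,B)+c\delta d
\end{equation}
for all $1\le h\le J$ and all $A,B\in\mathcal K$ such that $A=A^\circ$ or $B\in\{B^\circ,I\}$.
\end{lemma}

\begin{proof}
We have $\sum_k\|C_k\|\lesssim1$. So for a unit vector $e$, any stretch of the series $e^\top Y_t$ has a covariance matrix of bounded operator norm. By Isserlis' formula, $\operatorname{Var}(e^\top\widehat G_h^{(i)}e')\lesssim1/T$ for unit vectors $e,e'$. Thus every row and column of $\widehat G_h^{(i)}$ has covariance matrix $\preceq(c/T)I$, and its mean has bounded norm.

\textit{Setting (a).} Fix $M\in\{A^\circ,B^\circ,I\}$. Let $\hat v$ and $\hat v'$ be rows or columns of $\widehat G_h^{(1)}$ and $\widehat G_h^{(2)}$, with means $v$ and $v'$. Put $\zeta=\hat v^\top M\hat v'-v^\top Mv'$.

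The first block uses data up to time $T/3$, and the second uses data after time $2T/3$. In $\hat v'$, replace the shocks dated up to $T/3$ by independent copies. This makes $\hat v'$ independent of $\hat v$ and preserves its law. By H\"older's inequality it changes $\zeta$ in $L^2$ by $O(d^{3/2}\rho^{T/3})$, which is $O(1/T)$ because $d\le T^2$. Under independence, expanding around the means gives
\[
\E\zeta^2\lesssim\frac{\|M\|^2}T+\frac{\|M\|_F^2}{T^2}\lesssim\frac1T+\frac d{T^2}.
\]
So the same bound holds for the original $\zeta$.

Now $\zeta$ is a polynomial of degree four in a Gaussian vector. Hypercontractivity \cite[Theorem 5.10]{janson} gives $\|\zeta\|_{L^n}\le(n-1)^2\|\zeta\|_{L^2}$ for $n\ge2$. Take $n\asymp\log(dT)$, and apply Markov's inequality and a union bound. With the stated probability, for all $h$ and all three choices of $M$,
\[
\|\widehat G_h^{(1)\top}M\widehat G_h^{(2)}-G_h^\top MG_h\|_{\max}+\|\widehat G_h^{(2)}M\widehat G_h^{(1)\top}-G_hMG_h^\top\|_{\max}\lesssim\delta .
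\]
The free argument has $\ell_1$-norm at most $Rd$, so $|\hL_h-\cL_h|\lesssim\delta d$. This implies \eqref{dev}.

\textit{Setting (b).} By \eqref{hw}, with the stated probability every entry of every $\widehat G_h^{(1)}-G_h$ is at most the threshold in absolute value. Each error of the thresholded matrix $\widetilde G_h$ is then bounded both by twice the threshold and by the absolute value of the true entry. Hence
\[
\|\widetilde G_h-G_h\|_F^2\lesssim\sqrt{\log(dT)/T}\,\|G_h\|_1\lesssim\delta d .
\]
Since $\cL_h^{1/2}=\|B^{1/2}G_hA^{1/2}\|_F$, we get $|\hL_h^{1/2}-\cL_h^{1/2}|\le R\|\widetilde G_h-G_h\|_F$ on $\mathcal K\times\mathcal K$. This implies \eqref{dev}.
\end{proof}

\subsection{Analysis of the Three Phases}

We work on the event of Lemma \ref{lem:dev} and put $\varepsilon=\gamma+\tau$. Assumption \ref{as:rel}, applied to $A^{1/2}Y_h$, gives
\begin{equation}\label{re}
\nu\|A^{1/2}C_h\|_F^2\le\cL_h(A,B^\circ)+\tau Rd,\qquad A\in\mathcal K,\ h\ge1 .
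\end{equation}

\medskip\noindent\textit{Phase-I.} For $h>q$ we have $\cL_h(B^\circ,I)=0$. So $B^\circ\in\hB$ once $c_0$ is large enough. Next let $B\in\hB$. For $q<k\le J$, \eqref{dev} gives
\[
\cL_k(B,B^\circ)\le R\,\cL_k(B,I)\lesssim\gamma d .
\]
For $k>J$ we have $\|B^{1/2}C_k\|_F^2\le\tr(B)\|C_k\|^2\lesssim d\rho^{2J}\lesssim\delta d$. Combining these bounds with \eqref{re},
\begin{equation}\label{tail}
\|B^{1/2}C_k\|_F^2\lesssim\varepsilon d\qquad\text{for all }B\in\hB\text{ and all }k>q .
\end{equation}

\medskip\noindent\textit{Phase-II.} We have $G_h=\sum_{k\ge0}C_k\Sigma C_{k+h}^\top$, and $\Pi^\circ C_j=0$ for $1\le j\le r$. Since $r\ge2q$, for $1\le h\le q$ only indices $k>q$ contribute to $G_h\Pi^{\circ\top}$. By \eqref{tail}, for every $B\in\hB$,
\[
\cL_h(A^\circ,B)^{1/2}\le\sum_{k>q}\|B^{1/2}C_k\|_F\,\|\Sigma\|\,\|\Pi^\circ C_{k+h}\|\lesssim\sqrt{\varepsilon d}.
\]
Using \eqref{dev}, then $B^\circ\in\hB$ and the optimality of $\widehat A$, and then \eqref{dev} again,
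\[
\sum_{h=1}^q\cL_h(\widehat A,B^\circ)\le2\sum_{h=1}^q\hL_h(\widehat A,B^\circ)+c\delta d\le2\max_{B\in\hB}\sum_{h=1}^q\hL_h(A^\circ,B)+c\delta d\lesssim\varepsilon d .
\]
Because $\widehat A\succeq0$ and $\widehat A_{00}=I$, the Schur complement gives $\widehat A\succeq\widehat\Pi^\top\widehat\Pi$. So \eqref{re} yields
\begin{equation}\label{head}
\|\widehat\Pi C_k\|_F^2\lesssim\varepsilon d,\qquad1\le k\le q .
\end{equation}

\medskip\noindent\textit{Phase-III.} By \eqref{tail} and \eqref{head}, the objective \eqref{phase3} is $O(\varepsilon d)$ at the true impulse responses. Hence it is $O(\varepsilon d)$ at $\widehat\Psi$. Let $\Delta_k=\widehat\Psi_k-\Psi_k$, with $\Delta_0=0$.

For $k\le q$ we obtain $\|\Delta_k+\sum_{l=1}^k\widehat\Pi_l\Delta_{k-l}\|_F\lesssim\sqrt{\varepsilon d}$. Since $\|\widehat\Pi\|\le R$, induction gives $\|\Delta_k\|_F\lesssim\sqrt{\varepsilon d}$ for $k\le q$.

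For $q<k\le J$, take $B=B^\circ$ in \eqref{phase3} and use $\Phi^\circ C_k=0$. This shows that the $k$th coefficient of $\Phi(z)\Delta(z)$ has Frobenius norm $O(\sqrt{\varepsilon d})$. The same holds for $k\le q$ by the previous paragraph. The coefficients of $\Phi(z)^{-1}$ are summable in operator norm, so $\|\Delta_k\|_F\lesssim\sqrt{\varepsilon d}$ for all $k\le J$.

For $k>J$ we have $\|\Delta_k\|_F^2=\|\Psi_k\|_F^2\lesssim d\rho^{2J}\lesssim\varepsilon d$. \qed

\section{Proof of Theorem \ref{thm:lower} (Lower Bound)}\label{app:lower}

The construction hides the impulse responses in an all-pass filter. They affect the data only through weak correlations with a second block of series.

\medskip\noindent\textit{Step 1: The models.}
Let $n=\lfloor d/2\rfloor$, $n'=d-n$, $k=\lceil c_1T/\sqrt d\,\rceil$ and $\epsilon=1/(8k)$. For large $d$ we have $k<n$. Place as many disjoint cliques of size $k+1$ as possible on $\{1,\dots,n\}$. Their edge set $\mathcal E$ has at least $nk/4$ elements. For $\eta\in\{\pm1\}^{\mathcal E}$ put
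\[
F=F_\eta=\tfrac12I+\epsilon\sum_{\{i,j\}\in\mathcal E}\eta_{ij}(e_ie_j^\top+e_je_i^\top).
\]
The spectrum of $F$ lies in $[3/8,5/8]$. The absolute row sums of $F$ and $F^{-1}$ are at most $5/8$ and $8/3$.

Let $Z\in\mathbb R^{n\times n'}$ have independent $N(0,1/(16n'))$ entries. Let $x_t\sim N(0,I_{n'})$ and $\xi_t\sim N(0,F^2-I/16)$ be independent white noises. Given $Z$, define a VARMA$(1,1)$ by
\[
a_t=\begin{pmatrix}Zx_t+\xi_t\\x_t\end{pmatrix},\qquad\Phi_1=\diag(F,0),\qquad\Theta_1=\diag(-F^{-1},0).
\]
When $k=1$, each equation has at most four nonzero coefficients. The second block of $y_t$ is $x_t$. The first block has transfer function $\Psi^F(z)=(I-Fz)^{-1}(I-F^{-1}z)$, with coefficients $\Psi^F_j=F^{j-1}(F-F^{-1})$ for $j\ge1$. Diagonalizing $F$ shows that
\begin{equation}\label{allpass}
\Psi^FF^2(\Psi^F)^*=I .
\end{equation}

\medskip\noindent\textit{Step 2: Membership in $\mathcal M$.}
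Put
\[
V_Z=\begin{pmatrix}ZZ^\top&Z\\Z^\top&I\end{pmatrix}.
\]
By standard Gaussian bounds, for large $d$ the event
\[
\|Z\|\le\tfrac34,\qquad\|V_Z-\diag(I/16,I)\|_{\max}\lesssim\sqrt{\log d/d}
\]
has probability at least $7/8$. It does not depend on $\eta$. On this event Assumption \ref{as:size} holds with $K=4$ and $\rho=5/8$.

For Assumption \ref{as:rel}, note that the second block of $w_0$ is $x_0$. Hence
\[
\|\cov(PY,w_0)\|_F^2\ge\|\cov(PY,x_0)\|_F^2=\langle M^\top M,V_Z\rangle .
\]
All rows of all $\Psi_j$ have $\ell_1$-norm at most $4$, so $\|M^\top M\|_1\le16\|P^\top P\|_1$. Thus relevance holds with $\nu=1/16$ and $\tau=c\sqrt{\log d/d}$.

\medskip\noindent\textit{Step 3: Information bound.}
Let $\mathbb P_\eta$ be the law of the data with $Z$ integrated out. Condition on the entire sequence $\{x_t\}$, whose law does not depend on $\eta$. The first block of the data is then centered Gaussian. Put $\Delta_{st}=x_s^\top x_t/n'-1_{s=t}$. By \eqref{allpass}, the conditional covariance matrix $V_F$ has blocks
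\[
(V_F)_{st}=1_{s=t}I+\frac1{16}\sum_{j,l\ge0}\Psi_j^F(\Psi_l^F)^\top\Delta_{s-j,t-l}.
\]
The contribution of $\xi$ alone is white noise with covariance $I-F^{-2}/16$. Hence $V_F\succeq I/2$.

For two such covariance matrices, the sum of the two Kullback--Leibler divergences is
\[
\tfrac12\tr\big[V_{F'}^{-1}(V_F-V_{F'})V_F^{-1}(V_F-V_{F'})\big]\le2\|V_F-V_{F'}\|_F^2 .
\]
Telescoping gives $\|\Psi_j^F-\Psi_j^{F'}\|_F\lesssim j(5/8)^j\|F-F'\|_F$, and $\E\Delta_{st}^2\le2/n'$. By Minkowski's inequality and data processing,
\[
\mathrm{KL}(\mathbb P_\eta,\mathbb P_{\eta'})\le2\,\E\|V_F-V_{F'}\|_F^2\lesssim\frac{T^2}d\|F-F'\|_F^2 .
\]
If $\eta$ and $\eta'$ differ in one coordinate, then $\|F-F'\|_F^2=8\epsilon^2$. For $c_1$ large enough the divergence is then at most $1/2$. By Pinsker's inequality, so is the total variation distance.

\medskip\noindent\textit{Step 4: Assouad's argument.}
We have
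\[
\langle F-F',F'^{-1}-F^{-1}\rangle=\tr\big[(F-F')F^{-1}(F-F')F'^{-1}\big]\ge0,
\]
so $\|\Psi_1^F-\Psi_1^{F'}\|_F\ge\|F-F'\|_F$. Given any estimator $\widehat\Psi_1$, let $\hat\eta$ index the nearest of our models in Frobenius norm. With $d_H$ the Hamming distance,
\[
\|\widehat\Psi_1-\Psi_1\|_F^2\ge2\epsilon^2d_H(\hat\eta,\eta).
\]
Let $\eta$ be uniform. Assouad's lemma \cite[Theorem 2.12]{tsybakov} bounds $\E\,d_H(\hat\eta,\eta)$ below by $|\mathcal E|/2$ times one minus the largest total variation distance between neighbors. This is at least $|\mathcal E|/4$. The complement of the event in Step 2 contributes at most $|\mathcal E|/8$ to the expectation. Hence some model in $\mathcal M$ satisfies
\[
\frac1d\,\E\|\widehat\Psi_1-\Psi_1\|_F^2\ge\frac{\epsilon^2|\mathcal E|}{4d}\gtrsim\frac1k\gtrsim\min\Big\{1,\frac{\sqrt d}T\Big\}.
\]
This completes the proof. \qed

\end{document}
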